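\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\move}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\supp}{\mathit{Supp}}
\newcommand{\last}{\mathit{last}}
\newcommand{\old}{\mathit{old}}
\newcommand{\proj}{{\upharpoonright_A}}

\title{Tree Counterexamples and Assume-Guarantee Abstraction Refinement\\
by Folding a Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tree Counterexamples and AGAR by Folding a Simulation}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Komuravelli, P\u{a}s\u{a}reanu and Clarke showed that every failure of strong
simulation between Labeled Probabilistic Transition Systems (LPTSes) has a
stochastic tree as a counterexample, and used such trees to obtain a correct
and terminating algorithm for assume-guarantee abstraction refinement. We give
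a one-paragraph proof of the tree theorem. Any simulation of a sufficiently
deep unfolding of a system folds, by the pigeonhole principle, into a
simulation of the system itself. The argument needs no induction, no
approximations of the simulation preorder and no Hall-type theorem, and its
depth bound is optimal. We then give a complete proof of correctness and
termination for the refinement algorithm, again directly from the definitions.
\end{abstract}

\section{Introduction}

The state space of a concurrent probabilistic system is often too large to
construct. Assume-guarantee reasoning avoids the construction by replacing a
component with a smaller {\em assumption}. For components $L_1$ and $L_2$, a
specification $P$ and the {\em strong simulation} preorder $\preceq$
\cite{SL95}, the replacement is expressed by the rule
\[
\frac{1: L_1\parallel A\preceq P \qquad 2: L_2\preceq A}
     {L_1\parallel L_2\preceq P}\quad(\textsc{ASym}).
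\]

Komuravelli, P\u{a}s\u{a}reanu and Clarke \cite{KPC12} automated this rule.
Their work has two principal results. The first says that a failed simulation
check always has a {\em stochastic tree} as a counterexample
\cite[Theorem~2]{KPC12}. The second says that their assume-guarantee
abstraction refinement (AGAR) algorithm, which uses these trees to refine $A$,
gives the right answer after at most $|S_2|-1$ refinements, where $S_2$ is the
state set of $L_2$ \cite[Theorem~4]{KPC12}.

The second result depends on the first, which has the more involved proof.
That proof follows a run of the greatest fixed point algorithm for simulation,
by strong induction on the number of deleted pairs of states. For each deleted
pair and each candidate matching transition, a weighted form of Hall's theorem
supplies a set of states whose probability cannot be matched. Trees built
earlier are grafted below those states, and a further argument shows that the
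result defeats all the candidates at once.

We show that none of this is necessary (Section~\ref{sec:cex}). Unfold the
simulated system to depth $N$, the number of pairs of states. Given one
simulation of this tree, collect the pairs of states that it relates within
depth $i$. The collection grows with $i$, so it must stall at some $i<N$, and
at that point it is a simulation of the original system. This proves the tree
theorem, together with the execution mapping that AGAR requires.

Sections~\ref{sec:cegar} and~\ref{sec:agar} prove the AGAR theorem, for the
refinement strategy of \cite{KPC12} unchanged. Here we keep the outline of the
original proof. Its remaining uses of the Hall-type criterion are replaced by
explicit weight functions, and we supply the steps that it leaves to the
reader. No result from the literature is assumed in either proof.

\vspace{0.1in}
\noindent{\bf Other Related Work.}
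The tree theorem is restated in \cite{KPC12b} with the same proof idea, and
its non-probabilistic version appears in \cite{Chaki05}. Unfoldings are
standard, and describing a process by its finite-depth behavior goes back at
least to Hennessy and Milner \cite{HM85}. For probabilistic versions see
\cite{BK00,DGJP00,HPSWZ11}, and for a recent extraction of distinguishing
formulae from a game see \cite{FSWKN26}.

The shortest other proof we know comes from this tradition. It defines step-indexed
relations $\preceq_k$ by recursion, shows that they decrease and stabilize at
$\preceq$, and proves by induction on $k$ that any state simulating the
depth-$k$ unfolding from $s$ is $\preceq_k$-above $s$. Our proof shares the
unfolding and the pigeonhole principle with that route. It dispenses with the
relations $\preceq_k$ and with the inductions, because its chain of relations
is read off a single given simulation. Obtaining an invariant from a stalled
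increasing chain is itself a familiar device, for instance in
interpolation-based model checking and IC3 \cite{McMillan03,Bradley11}. We
claim only its use here.

AGAR originates in the non-probabilistic setting \cite{BPG08}, and the
counterexample analysis of \cite{KPC12} adapts that of Chadha and Viswanathan
\cite{CV10}.

\section{Preliminaries}
\label{sec:prelims}

\noindent{\bf Labeled Probabilistic Transition Systems.}
Distributions have rational probabilities. We write $\supp(\mu)$ for the
support of $\mu$, $\delta_s$ for the point mass at $s$, and
$\lambda\otimes\mu$ for the product distribution. The {\em image} of $\mu$
under a map $h$ is the distribution $h\mu:y\mapsto\mu(h^{-1}(y))$.

\begin{definition}[LPTS]
An {\em LPTS} $L=\langle S,s^0,\alpha,\tau\rangle$ consists of a finite set
$S$ of states, a start state $s^0$, a finite alphabet $\alpha$ and a finite
set $\tau$ of transitions $s\trans{a}\mu$, where $s\in S$, $a\in\alpha$ and
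$\mu$ is a distribution on $S$. It is {\em reactive} if no state has two
transitions with the same action. It is a {\em tree} if all states are
reachable, the start state (the {\em root}) lies in the support of no
transition, and each remaining state lies in the support of exactly one.
\end{definition}

Subscripts identify the parts of an LPTS, as in $S_1$ for $L_1$ and $\alpha_A$
for $A$. Write $s\move{a}\mu$ if either $s\trans{a}\mu$, or $a$ is outside the
alphabet and $\mu=\delta_s$.

\begin{definition}[Composition \cite{SL95}]
The LPTS $L_1\parallel L_2$ has states $S_1\times S_2$, start state
$(s_1^0,s_2^0)$ and alphabet $\alpha_1\cup\alpha_2$. For $a$ in this alphabet,
its transitions are $(s,t)\trans{a}\lambda\otimes\mu$ with $s\move{a}\lambda$
and $t\move{a}\mu$.
\end{definition}

\noindent{\bf Strong Simulation.}
Let $R\subseteq S_1\times S_2$ and put $R(s)=\{t\mid sRt\}$. We write
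$\mu\sqsubseteq_R\nu$ if some distribution $w$ on $S_1\times S_2$, called a
{\em weight function}, has marginals $\mu$ and $\nu$ and support contained
in $R$.

\begin{definition}[Strong Simulation \cite{SL95}]
$R$ is a {\em strong simulation} if, whenever $sRt$ and $s\trans{a}\mu$, some
transition $t\trans{a}\nu$ satisfies $\mu\sqsubseteq_R\nu$. We write
$L_1\preceq L_2$ if some strong simulation contains $(s_1^0,s_2^0)$.
\end{definition}

A {\em homomorphism} from an LPTS $X$ to an LPTS $Y$ is a map $h:S_X\to S_Y$
that preserves the start state and such that $x\trans{a}\mu$ implies
$h(x)\trans{a}h\mu$. Its graph is a strong simulation, with weights
$w(x',h(x'))=\mu(x')$, so $X\preceq Y$. An {\em execution mapping} is a
homomorphism from a tree that is injective on the support of each transition.

The following standard facts \cite{SL95} are used only in
Section~\ref{sec:agar}. They are proved in Appendix~\ref{app:basic}.

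\begin{lemma}
\label{lem:basic}
The relation $\preceq$ is transitive. If $X\preceq Y$ and $\alpha_X=\alpha_Y$,
then $L\parallel X\preceq L\parallel Y$ for every LPTS $L$.
\end{lemma}

\section{Counterexamples to Strong Simulation}
\label{sec:cex}

\begin{definition}[Counterexample \cite{KPC12}]
An LPTS $C$ is a {\em counterexample} to $L_1\preceq L_2$ if $C\preceq L_1$
and $C\not\preceq L_2$.
\end{definition}

A {\em path} of $L$ is a sequence
$p=s_0\,(a_1,\mu_1,s_1)\cdots(a_k,\mu_k,s_k)$ with $s_0=s^0$,
$s_{j-1}\trans{a_j}\mu_j$ and $s_j\in\supp(\mu_j)$. Put $|p|=k$ and
$\last(p)=s_k$. For a transition $\last(p)\trans{a}\mu$, let $\mu^{p,a}$ be
the copy of $\mu$ that gives probability $\mu(s)$ to the path
$p\,(a,\mu,s)$, for each $s\in\supp(\mu)$.

\begin{definition}[Unfolding]
The tree $U_N(L)$ has the alphabet of $L$, the paths of length at most $N$ as
states, and root $s^0$. Its transitions are $p\trans{a}\mu^{p,a}$ for $|p|<N$
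and $\last(p)\trans{a}\mu$.
\end{definition}

By construction, $\last$ is an execution mapping from $U_N(L)$ to $L$. In
particular, $U_N(L)\preceq L$.

\begin{theorem}
\label{thm:tree}
Let $N=|S_1|\,|S_2|$. If $L_1\not\preceq L_2$, then the tree $U_N(L_1)$ is a
counterexample to $L_1\preceq L_2$.
\end{theorem}

\begin{proof}
Suppose that a strong simulation $Q$ shows $U_N(L_1)\preceq L_2$, and let
\[
R_i=\{(\last(p),t)\mid p\,Q\,t,\ |p|\le i\}.
\]
The sets $R_0\subseteq\dots\subseteq R_N\subseteq S_1\times S_2$ all contain
$(s_1^0,s_2^0)$, so $R_i=R_{i+1}$ for some $i<N$. Let $sR_it$ and
$s\trans{a}\mu$, and choose $p$ with $\last(p)=s$, $p\,Q\,t$ and $|p|\le i$.
Since $|p|<N$, the tree has the transition $p\trans{a}\mu^{p,a}$. Hence there
are $t\trans{a}\nu$ and a weight function for $\mu^{p,a}\sqsubseteq_Q\nu$.
Renaming each path $p\,(a,\mu,s')$ to $s'$ turns it into a weight function for
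$\mu\sqsubseteq_{R_{i+1}}\nu$. As $R_{i+1}=R_i$, the relation $R_i$ is a strong
simulation, contradicting $L_1\not\preceq L_2$.
\qed
\end{proof}

Unfolding preserves reactivity, so \cite[Corollary~1]{KPC12} follows as well.

\begin{corollary}
The tree counterexample can be chosen with an execution mapping to $L_1$, and
to be reactive whenever $L_1$ is.
\end{corollary}

The counterexample depends on $L_2$ only through its number of states. Its
depth cannot be reduced in general, even by choosing a different tree
(Appendix~\ref{app:depth}). Nothing below relies on this fact.

\begin{proposition}
\label{prop:depth}
For coprime $m,n\ge1$, there are LPTSes $L_1\not\preceq L_2$ with $m$ and $n$
states, respectively, for which every tree counterexample has depth at least
$mn$.
\end{proposition}

\section{Abstraction Refinement for Strong Simulation}
\label{sec:cegar}

Let $\Pi$ be a partition of the states of $L$. Write $[s]$ for the block
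containing $s$, and $[\nu]$ for the image of $\nu$ under $s\mapsto[s]$.

\begin{definition}[Quotient]
The LPTS $L/\Pi$ has the blocks as states, start state $[s_L^0]$, alphabet
$\alpha_L$, and a transition $[s]\trans{a}[\nu]$ for every transition
$s\trans{a}\nu$ of $L$.
\end{definition}

Thus $s\mapsto[s]$ is a homomorphism and $L\preceq L/\Pi$. To {\em split} a
block $B$ by $X\subseteq B$ is to replace it with $X$ and $B\setminus X$ if
both are non-empty, and to do nothing otherwise.

\vspace{0.1in}
\noindent{\bf Analysis and Refinement.}
We recall the procedure $\mathit{analyzeAndRefine}(D,A,L)$ of \cite{KPC12}.
Here $A=L/\Pi$, and $D$ is a tree with an execution mapping $M$ to $A$. The
procedure maintains a relation $R\subseteq S_D\times S_L$, with $R(d)=M(d)$
initially. It visits each transition $d\trans{a}\mu$ of $D$ once, after the
transitions of all proper descendants of $d$. With $R_\old$ denoting the
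relation before the visit, it deletes from $R(d)$ every $t$ having no
transition $t\trans{a}\nu$ with $\mu\sqsubseteq_{R_\old}\nu$. It then stops
and reports {\em spurious} in either of the following cases.

\begin{enumerate}
\item $R(d)=\emptyset$. It splits $M(d)$ by $R_\old(d)$. It then splits $M(e)$
by $R_\old(e)$ for each $e\in\supp(\mu)$, skipping $e$ if $M(e)=M(d)$ and this
block has just been divided.
\item $R(d)\ne\emptyset$ and $s_L^0\in R_\old(d)\setminus R(d)$, which forces
$M(d)=[s_L^0]$. It splits $M(d)$ by $R_\old(d)\setminus R(d)$.
\end{enumerate}

\noindent
In these cases it returns the quotient by the new partition. If neither case
ever occurs, it reports {\em real}.

\begin{lemma}
\label{lem:refine}
If the report is {\em real}, then $D\preceq L$. If it is {\em spurious}, then
the number of blocks increases.
\end{lemma}

\begin{proof}
Suppose the report is {\em real}. The root is initially related to $s_L^0$,
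and deleting this pair would have triggered one of the two cases. Every
surviving pair $(d,t)$ passed the test for each $d\trans{a}\mu$, at a time
when the sets $R(e)$, $e\in\supp(\mu)$, were already final. So the final $R$
is a strong simulation showing $D\preceq L$.

In case 2, the splitting set contains $s_L^0$ and misses the non-empty set
$R(d)\subseteq M(d)$, so $M(d)$ is divided.

In case 1, all the sets $R_\old(e)$ are non-empty, as the procedure did not
stop earlier. If no block is divided, we therefore have $R_\old(e)=M(e)$ for
all $e\in\{d\}\cup\supp(\mu)$. The transition $M(d)\trans{a}M\mu$ of the
quotient comes from some $t\trans{a}\nu$ with $t\in M(d)$ and $[\nu]=M\mu$.
Since $M$ is injective on $\supp(\mu)$, the blocks $M(e)$, $e\in\supp(\mu)$,
are disjoint and satisfy $\nu(M(e))=\mu(e)$. The weights $w(e,u)=\nu(u)$, for
$e\in\supp(\mu)$ and $u\in M(e)$, thus show $\mu\sqsubseteq_{R_\old}\nu$. So
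$t$ stays in $R(d)$, contradicting $R(d)=\emptyset$.
\qed
\end{proof}

\section{Assume-Guarantee Abstraction Refinement}
\label{sec:agar}

Algorithm~\ref{algo:agar} is the AGAR loop of \cite{KPC12}. We omit the
projection onto $L_1$, which that loop computes but never consults. The
specification $P$ is any LPTS; if it is to be completed with self-loops, as in
\cite{KPC12}, this is done beforehand. Theorem~\ref{thm:tree} guarantees that
line~3 can be carried out, and {\em any} choice of $C$ is allowed there.

\begin{algorithm}
\footnotesize
\caption{AGAR \cite{KPC12}, deciding whether $L_1\parallel L_2\preceq P$}
\label{algo:agar}
\begin{algorithmic}[1]
\STATE $A\leftarrow L_2/\{S_2\}$
\WHILE{$L_1\parallel A\not\preceq P$}
  \STATE choose a tree $C\not\preceq P$ with an execution mapping to
         $L_1\parallel A$
  \STATE run $\mathit{analyzeAndRefine}(C\proj,A,L_2)$
  \IF{the report is {\em real}}
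    \RETURN $C$
  \ENDIF
  \STATE $A\leftarrow$ the refined quotient
\ENDWHILE
\RETURN {\em holds}
\end{algorithmic}
\end{algorithm}

\noindent{\bf Projection.}
The tree $C\proj$ records the part that $A$ plays in $C$. It is described
informally in \cite{KPC12}, and paths give a precise definition. Write the
execution mapping of $C$ as $c\mapsto(M_1(c),M_A(c))$. It takes each
transition $c\trans{a}\gamma$ to one with distribution $\lambda\otimes\mu$,
where $M_1(c)\move{a}\lambda$ and $M_A(c)\move{a}\mu$. We assign to each $c$ a
path $\pi(c)$ of $A$ ending in $M_A(c)$. The root receives $s_A^0$, and
$c'\in\supp(\gamma)$ receives
\[
\pi(c')=\begin{cases}
\pi(c)\,(a,\mu,M_A(c')) & \text{if } a\in\alpha_2,\\
\pi(c) & \text{otherwise.}
\end{cases}
\]
The LPTS $C\proj$ has these paths as states, start state $s_A^0$ and alphabet
$\alpha_2$. It has the transition $\pi(c)\trans{a}\mu^{\pi(c),a}$ for each
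$c\trans{a}\gamma$ with $a\in\alpha_2$. It is a subtree of an unfolding of
$A$, so $\last$ is an execution mapping from it to $A$, as line~4 requires.

\begin{lemma}
\label{lem:proj}
$C\preceq L_1\parallel C\proj$.
\end{lemma}

\begin{proof}
Let $h(c)=(M_1(c),\pi(c))$, which preserves the start state. For
$c\trans{a}\gamma$ as above, $h\gamma$ is $\lambda\otimes\mu^{\pi(c),a}$ if
$a\in\alpha_2$, and $\lambda\otimes\delta_{\pi(c)}$ otherwise. Either way,
$h(c)\trans{a}h\gamma$ in $L_1\parallel C\proj$. So $h$ is a homomorphism.
\qed
\end{proof}

\begin{theorem}[Correctness and Termination]
\label{thm:agar}
AGAR stops after at most $|S_2|-1$ refinements. It returns {\em holds} if
$L_1\parallel L_2\preceq P$, and a counterexample to
$L_1\parallel L_2\preceq P$ otherwise.
\end{theorem}

\begin{proof}
{\em Correctness}: We use Lemma~\ref{lem:basic} throughout. If the answer is
{\em holds}, then $L_2\preceq A$ gives
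$L_1\parallel L_2\preceq L_1\parallel A\preceq P$. If the answer is $C$, then
Lemmas~\ref{lem:proj} and~\ref{lem:refine} give
\[
C\preceq L_1\parallel C\proj\preceq L_1\parallel L_2 .
\]
As $C\not\preceq P$, it is a counterexample, and
$L_1\parallel L_2\not\preceq P$ by transitivity.

{\em Termination}: The partition starts with one block and never has more than
$|S_2|$. By Lemma~\ref{lem:refine}, every iteration that does not return adds
a block.
\qed
\end{proof}

\section{Conclusion}

Tree counterexamples exist because a simulation of a deep enough unfolding can
be folded back onto the system. Together with a few explicit weight functions,
this observation yields both principal theorems of \cite{KPC12}.

The simplification concerns the proofs, and we do not revisit the running-time
analysis or the experiments of \cite{KPC12}. The unfolding is specified by
$L_1$ and a single integer, but it can be exponentially large when written
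out. An implementation may therefore prefer the more selective trees of
\cite{KPC12}, and Theorem~\ref{thm:agar} covers those as well.

\begin{thebibliography}{99}

\bibitem{BK00}
C.~Baier and M.~Kwiatkowska.
Domain equations for probabilistic processes.
{\em Math. Structures Comput. Sci.}, 10(6):665--717, 2000.

\bibitem{Bradley11}
A.~R. Bradley.
SAT-based model checking without unrolling.
In {\em VMCAI}, 2011.

\bibitem{CV10}
R.~Chadha and M.~Viswanathan.
A counterexample-guided abstraction-refinement framework for Markov decision
processes.
{\em ACM Trans. Comput. Log.}, 12(1), 2010.

\bibitem{Chaki05}
S.~Chaki.
{\em A Counterexample Guided Abstraction Refinement Framework for Verifying
Concurrent C Programs}.
PhD thesis, Carnegie Mellon University, 2005.

\bibitem{DGJP00}
J.~Desharnais, V.~Gupta, R.~Jagadeesan and P.~Panangaden.
Approximating labeled Markov processes.
In {\em LICS}, 2000.

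\bibitem{FSWKN26}
J.~Forster, L.~Schr\"oder, P.~Wild, B.~K\"onig and P.~Nora.
Computing distinguishing formulae for threshold-based behavioural distances.
arXiv:2602.12084, 2026.

\bibitem{BPG08}
M.~Gheorghiu Bobaru, C.~S. P\u{a}s\u{a}reanu and D.~Giannakopoulou.
Automated assume-guarantee reasoning by abstraction refinement.
In {\em CAV}, 2008.

\bibitem{HM85}
M.~Hennessy and R.~Milner.
Algebraic laws for nondeterminism and concurrency.
{\em J. ACM}, 32(1):137--161, 1985.

\bibitem{HPSWZ11}
H.~Hermanns, A.~Parma, R.~Segala, B.~Wachter and L.~Zhang.
Probabilistic logical characterization.
{\em Inform. and Comput.}, 209(2):154--172, 2011.

\bibitem{KPC12}
A.~Komuravelli, C.~S. P\u{a}s\u{a}reanu and E.~M. Clarke.
Assume-guarantee abstraction refinement for probabilistic systems.
In {\em CAV}, 2012. arXiv:1207.5086.

\bibitem{KPC12b}
A.~Komuravelli, C.~S. P\u{a}s\u{a}reanu and E.~M. Clarke.
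Learning probabilistic systems from tree samples.
In {\em LICS}, pages 441--450, 2012. arXiv:1207.5091.

\bibitem{McMillan03}
K.~L. McMillan.
Interpolation and SAT-based model checking.
In {\em CAV}, 2003.

\bibitem{SL95}
R.~Segala and N.~Lynch.
Probabilistic simulations for probabilistic processes.
{\em Nordic J. Comput.}, 2(2):250--273, 1995.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:basic}}
\label{app:basic}

Let $Q$ and $R$ be strong simulations showing $X\preceq Y$ and $Y\preceq Z$.
If $x\,Q\,y\,R\,z$ and $x\trans{a}\lambda$, there are transitions
$y\trans{a}\mu$ and $z\trans{a}\nu$ with weight functions $v$ for
$\lambda\sqsubseteq_Q\mu$ and $w$ for $\mu\sqsubseteq_R\nu$. The function
\[
(x',z')\mapsto\sum_{y'\in\supp(\mu)}\frac{v(x',y')\,w(y',z')}{\mu(y')}
\]
has marginals $\lambda$ and $\nu$ and is supported on the composite of $Q$ and
$R$. This composite therefore shows $X\preceq Z$.

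For the second claim, let $Q$ show $X\preceq Y$, and relate $(s,x)$ to $(s,y)$
whenever $x\,Q\,y$. Consider a transition $(s,x)\trans{a}\lambda\otimes\mu$
with $s\move{a}\lambda$ and $x\move{a}\mu$. There is $y\move{a}\nu$ with a
weight function $w$ for $\mu\sqsubseteq_Q\nu$: use the simulation if
$a\in\alpha_X=\alpha_Y$, and take $\nu=\delta_y$ otherwise. Then
$(s,y)\trans{a}\lambda\otimes\nu$ is a matching transition, with weight
$\lambda(s')\,w(x',y')$ on the pair $((s',x'),(s',y'))$.
\qed

\section{Proof of Proposition~\ref{prop:depth}}
\label{app:depth}

Let $L_1$ and $L_2$ have state sets $\mathbb{Z}/m$ and $\mathbb{Z}/n$, start
state $0$, and transitions $j\trans{a}\delta_{j+1}$ for all $j$. Add a
$b$-labeled self-loop to $L_1$ at $-1$ only, and to $L_2$ at every state except
$-1$. After $mn-1$ steps labeled $a$, both systems are at $-1$, so
$L_1\not\preceq L_2$.

Let $C\preceq L_1$ be a tree of depth less than $mn$, and let $k(c)$ count the
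$a$-steps from the root to $c$. Since $L_1$ is reactive and has only point
masses, a simulation showing $C\preceq L_1$ relates every $c$ to
$k(c)\bmod m$. Hence $C$ uses only $a$ and $b$, and a state $c$ with a
$b$-transition satisfies $k(c)\equiv-1\pmod m$. Such a state is not a leaf, so
$k(c)\le mn-2$. Coprimality then gives $k(c)\not\equiv-1\pmod n$. It follows
that $c\mapsto k(c)\bmod n$ is a homomorphism from $C$ to $L_2$, so $C$ is not
a counterexample.
\qed

\end{document}
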